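\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Dimension-free Riesz transforms of all orders]{Dimension-free $L^p$ estimates for Riesz transforms of all orders in the rational Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the full tensor of ordinary derivatives of order $m$ is controlled in $L^p$, $1<p<\infty$, by the power $m/2$ of the Dunkl Laplacian, and likewise of the Dunkl Ornstein--Uhlenbeck operator. The constant is independent of the dimension, the root system and the multiplicity function, and no invariance is assumed. It grows at most polynomially in $m$ for $p\ge2$ and at the optimal exponential rate for $p<2$. The key observation is that differentiation is triangular with respect to the Dunkl spectral decomposition.
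\end{abstract}

\maketitle

\section{Introduction}

Let $R\subset\R^N$ be a root system with reflection group $G$, and let $k\ge0$ be a multiplicity function. The commuting operators
\[
T_\xi f=\partial_\xi f+\sum_{\alpha\in R_+}k(\alpha)\langle\alpha,\xi\rangle\rho_\alpha f,
\qquad
\rho_\alpha f(x)=\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle},
\]
of Dunkl~\cite{Du} give rise to the Laplacian $\Delta_k=\sum_jT_{e_j}^2$, which is symmetric with respect to a measure $dw$ (see Section~\ref{sec:prel}). Put $\nabla_k=(T_{e_j})_{j\le N}$. The vector of Riesz transforms $\mathcal R=\nabla_k(-\Delta_k)^{-1/2}$ is bounded on $L^p(dw)$ for $1<p<\infty$~\cite{AS}.

For $k\equiv0$, Stein~\cite{St83} bounded $\mathcal R$ independently of $N$. Hejna~\cite{He} proved by the Bellman function method that in general
\begin{equation}\label{eq:hejna}
\|\mathcal Rf\|_{L^p(dw)}\le144(p^*-1)\Big(\sum_{\alpha\in R}k(\alpha)+2^7\Big)\|f\|_{L^p(dw)},
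\end{equation}
where $p^*=\max(p,p')$. She also showed that the factor containing $k$ can be dropped for $G$-invariant $f$. On such functions $\nabla_k$ is the ordinary gradient, so this part of her theorem compares ordinary derivatives with $\Delta_k$. For arbitrary functions and higher orders, the comparison was obtained only recently.

\begin{theorem}[Dziuba\'nski and Hejna-\L y\.zwa~\cite{DH}]\label{teo:DH}
Let $1<p<\infty$ and $m\ge1$. There is a constant $C=C(p,m,N,R,k)$ such that
\[
\sum_{|\beta|=m}\|\partial^\beta f\|_{L^p(dw)}\le C\|(-\Delta_k)^{m/2}f\|_{L^p(dw)},\qquad f\in\Sch(\R^N).
\]
\end{theorem}

The proof in~\cite{DH} uses Calder\'on--Zygmund theory and an analysis near the reflecting hyperplanes. It gives no uniformity in $N$, $R$ or $k$, even for $p=2$. Our aim is to remove the dependence on all three, for every order.

\begin{definition}
We write $\nabla^mf=(\partial_{j_1}\cdots\partial_{j_m}f)_{j_1,\dots,j_m\le N}$. The \emph{full gradient} is
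\[
Df=\big(\nabla f,\ (\sqrt{k(\alpha)}\,\rho_\alpha f)_{\alpha\in R_+}\big).
\]
Operators act on tensors entry by entry, and tensors carry the Hilbert--Schmidt norm $|\cdot|$. The \emph{Dunkl Ornstein--Uhlenbeck operator} and its invariant probability measure are
\[
L=-\Delta_k+\langle x,\nabla\rangle,\qquad d\gamma=c_k^{-1}e^{-|x|^2/2}\,dw.
\]
\end{definition}

In the next three theorems $(A,\nu)$ is either $(-\Delta_k,w)$ or $(L,\gamma)$. The function $f$ belongs to $\Sch(\R^N)$, and in the second case it may also be a polynomial.

\begin{theorem}\label{teo:main}
Let $1<r\le2$, $r<p<\infty$ and $s\ge0$. There is a constant $C=C(p,r,s)$ such that, for all $N,R,k$ and all $m\ge1$,
\begin{equation}\label{eq:main}
\|A^s\nabla^mf\|_{L^p(\nu)}\le C\,m^{3/4}(r-1)^{-m/2}\,\|A^{s+m/2}f\|_{L^p(\nu)}.
\end{equation}
For $p=2$ the whole constant can be replaced by $1$.
\end{theorem}

The case $s=0$ is the dimension-free form of Theorem~\ref{teo:DH}. For $p>2$ one takes $r=2$ and obtains the constant $C_pm^{3/4}$. For $p<2$ the base of the exponential can be any number greater than $(p-1)^{-1/2}$.

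Our second result includes the reflection differences, and the third treats the endpoint.

\begin{theorem}\label{teo:D}
Let $2\le p<\infty$, $s\ge0$ and $m\ge1$. There is $C=C(p,s,m)$, equal to $1$ for $p=2$, such that for all $N,R,k$,
\[
\|A^sD^mf\|_{L^p(\nu)}\le C\|A^{s+m/2}f\|_{L^p(\nu)}.
\]
\end{theorem}

\begin{theorem}\label{teo:weak}
If $m\in\{1,2\}$, $f$ is real-valued and $\lambda>0$, then
\[
\nu(\{|\nabla^mf|>\lambda\})\le\frac2\lambda\|A^{m/2}f\|_{L^1(\nu)}.
\]
\end{theorem}

Section~\ref{sec:sharp} shows that the base $(p-1)^{-1/2}$, the range $p\ge2$ in Theorem~\ref{teo:D} and the range $m\le2$ in Theorem~\ref{teo:weak} are optimal.

We record two consequences. The first is the case $G=S_N$, $k\equiv\beta/2$ of Theorem~\ref{teo:main}, applied to symmetric functions.

\begin{corollary}
Let $\beta\ge0$, let $\gamma$ be the law of the $\beta$-Hermite ensemble, with density proportional to $\prod_{i<j}|x_i-x_j|^\beta e^{-|x|^2/2}$, and let
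\[
\mathcal L=-\Delta+\sum_i\Big(x_i-\sum_{j\ne i}\frac{\beta}{x_i-x_j}\Big)\partial_i
\]
be Dyson's operator. For $1<p<\infty$ and every symmetric polynomial $f$,
\[
\|\nabla^mf\|_{L^p(\gamma)}\le C_p^m\|\mathcal L^{m/2}f\|_{L^p(\gamma)},
\]
with $C_p$ independent of $N$, $\beta$ and $m$.
\end{corollary}

\begin{corollary}\label{coro:mixed}
Let $1<p<\infty$ and $X_1,\dots,X_m\in\{\nabla,\nabla_k\}$, with $\nabla_k$ occurring $j$ times. Then, for $f\in\Sch(\R^N)$,
\[
\|X_1\cdots X_mf\|_{L^p(dw)}\le C(p,m)\,\|\mathcal R\|_{L^p\to L^p}^{\,j}\,\|(-\Delta_k)^{m/2}f\|_{L^p(dw)}.
\]
\end{corollary}

The closest earlier dimension-free results are the following.
\begin{itemize}
\item Meyer~\cite{Me} treated all orders for the Gaussian measure, that is, for $k\equiv0$; see also~\cite{Pi}.
\item Higher orders for Laguerre expansions of half-integer type were studied in~\cite{GLLNU} by transference from the Gaussian case. This setting corresponds to even functions for $G=\mathbb Z_2^N$.
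\item Bakry~\cite{Ba87} treated the first order for diffusions of nonnegative curvature.
\item Velicu~\cite{Ve} proved $\|\nabla f\|_{L^2(dw)}\le\|\nabla_kf\|_{L^2(dw)}$.
\item D'Emilio and Wick~\cite{DW} improved the dependence on $k$ in~\eqref{eq:hejna} for $p\ge2$.
\item Ouyang, Spector and Stockdale~\cite{OSS} obtained the weak type constant $2$ for $k\equiv0$, $m=1$. Mukherjee~\cite{Mu} carried their method over to $\mathcal R$.
\end{itemize}
The present paper does not remove the dependence on $k$ from~\eqref{eq:hejna} itself, and we do not optimize the dependence on $p$ or the exponent $3/4$. The inequality converse to~\eqref{eq:main} is false in general~\cite[Theorem 8.1]{DH}.

Let us explain the main difficulty. The commutator of $\nabla$ with $\Delta_k$ is non-local and has coefficients which are singular on the reflecting hyperplanes. Hence first-order estimates cannot be iterated by commutation. Moreover, for general $R$ and $k$ no Euclidean model is available from which to transfer.

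We replace commutation by the fact that $D$ lowers the degree of a polynomial, which makes it triangular with respect to the eigenspaces of $L$. This turns the first-order $L^2$ identity into estimates on the whole Sobolev scale, with constant $1$. To pass to $L^p$ we use pointwise bounds for the semigroup. They come from a standard Gaussian vector contained in R\"osler's formula for the heat kernel. Together these two facts give~\eqref{eq:main} for $s>0$.

The case $s=0$ then needs only a first-order estimate. For $p<2$ we take it from the obstacle method of~\cite{OSS,Mu}. For $p>2$ we use the $\Gamma_2$ calculus of Meyer and Bakry~\cite{Me,Ba85}. The required curvature inequality is due to Li and Zhao~\cite{LZ} when $G=\mathbb Z_2^N$. A proof for all $G$ is given in Appendix~\ref{app}.

\section{Preliminaries from the Dunkl theory}\label{sec:prel}

References for this section are~\cite{Du,Ro98,Ro99,RV}. The root system is reduced and normalized by $|\alpha|^2=2$, so $\sigma_\alpha x=x-\langle\alpha,x\rangle\alpha$. We fix a positive subsystem $R_+$. The function $k:R\to[0,\infty)$ is $G$-invariant, and
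\[
dw=\prod_{\alpha\in R}|\langle\alpha,x\rangle|^{k(\alpha)}dx,\qquad
c_k=\int e^{-|x|^2/2}dw,\qquad \mathbf N=N+\sum_{\alpha\in R}k(\alpha).
\]
A point is \emph{regular} if it lies on no reflecting hyperplane. The operators $D$ and $\Delta_k$ act continuously on $\Sch(\R^N)$, and $D$ lowers the degree of polynomials.

\subsection{Dunkl Laplacian and heat kernel}
We have
\begin{equation}\label{eq:lap}
\Delta_kf=\Delta f+2\sum_{\alpha\in R_+}k(\alpha)\Big(\frac{\partial_\alpha f}{\langle\alpha,x\rangle}-\frac{f-f\circ\sigma_\alpha}{\langle\alpha,x\rangle^2}\Big).
\end{equation}
The operators $H_t=e^{t\Delta_k}$ form a symmetric Markov semigroup on $L^2(dw)$ with $H_t1=1$. R\"osler's positivity theorem~\cite{Ro99} provides compactly supported probability measures $\mu_y$ such that the kernel of $H_t$ is
\begin{equation}\label{eq:heat}
h_t(x,y)=c_k^{-1}(2t)^{-\mathbf N/2}\int\exp\Big(-\frac{|x|^2+|y|^2-2\langle x,\eta\rangle}{4t}\Big)d\mu_y(\eta).
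\end{equation}

\subsection{Dunkl Ornstein--Uhlenbeck operator}
The semigroup $P_t=e^{-tL}$ is symmetric and Markov on $L^2(\gamma)$, and
\begin{equation}\label{eq:mehler}
P_tf(x)=H_{(1-e^{-2t})/2}f(e^{-t}x).
\end{equation}
The polynomials of degree at most $n$ form the sum of the eigenspaces of $L$ with eigenvalues $0,\dots,n$. Polynomials are dense in $L^p(\gamma)$ for $p<\infty$. For polynomials or Schwartz functions,
\begin{equation}\label{eq:carre}
L|f|^2=2\langle f,Lf\rangle-2|Df|^2,\qquad
\int\langle Lf,g\rangle\,d\gamma=\int\langle Df,Dg\rangle\,d\gamma.
\end{equation}

From now on $\|\cdot\|_p$ is the norm of $L^p(\gamma)$, and $L^0=I$. Constants $C$ never depend on $N$, $R$ or $k$. Polynomials may take values in any Hilbert space. We use without comment the Marcinkiewicz--Zygmund principle: an $L^p$ bound for a linear operator from scalar to Hilbert-valued functions extends to Hilbert-valued inputs, at the cost of a factor depending only on $p$.

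\section{Square functions and reduction to polynomials}

For a family $F=(F_t)_{t>0}$ of Hilbert-valued functions we put
\[
\|F\|_{X_p}=\Big\|\Big(\int_0^\infty|F_t|^2\frac{dt}t\Big)^{1/2}\Big\|_p.
\]

\begin{lemma}\label{lem:stein}
Let $1<p<\infty$.
\begin{enumerate}[(A)]
\item $\|\sup_tP_t|g|\|_p\le C_p\|g\|_p$.
\item For $a>0$ we have $\|((tL)^aP_tg)_t\|_{X_p}\le C_{p,a}\|g\|_p$.
\item If $1<r\le2$, $r<p$, $c>0$ and $|F'_t|\le(P_{ct}|F_t|^r)^{1/r}$ for all $t$, then $\|F'\|_{X_p}\le C_{p,r}\|F\|_{X_p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (A), and part (B) for integer $a$, are theorems of Stein~\cite[Chapters III and IV]{St70}. They hold for every symmetric Markov semigroup, with constants independent of the semigroup. For other $a$, fix an integer $n>a$ and apply Minkowski's inequality to
\[
(tL)^aP_t=\frac1{\Gamma(n-a)}\int_0^\infty v^{n-a-1}(tL)^nP_{t(1+v)}\,dv.
\]
By (A), the map $(g_t)\mapsto(P_{ct}g_t)$ is bounded on $L^q(\gamma;L^\infty(dt/t))$ for $1<q<\infty$. By duality it is bounded on $L^q(\gamma;L^1(dt/t))$, and by interpolation on $L^q(\gamma;L^b(dt/t))$ for $1\le b\le\infty$. Taking $q=p/r$ and $b=2/r$ gives (C).
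\end{proof}

We will also use the formula
\begin{equation}\label{eq:bal}
A^\theta g=\frac{\theta}{\Gamma(1-\theta)}\int_0^\infty(g-e^{-tA}g)\frac{dt}{t^{1+\theta}},\qquad0<\theta<1.
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $S=\nabla^m$ or $S=D^m$, and let $1<p<\infty$, $s\ge0$. Assume that $\|L^sSf\|_p\le K\|L^{s+m/2}f\|_p$ for all polynomials. Then the same inequality holds for $f\in\Sch(\R^N)$, and so does
\[
\|(-\Delta_k)^sSf\|_{L^p(dw)}\le K\|(-\Delta_k)^{s+m/2}f\|_{L^p(dw)}.
\]
\end{lemma}

\begin{proof}
Since $(I+L)^n$ maps the polynomials onto themselves, they form a core for $L^n$ in each $L^p(\gamma)$. By duality, $\Sch(\R^N)$ lies in the domain of $L^n$. Approximate $f\in\Sch(\R^N)$ by polynomials $f_j$ in the graph norm of $L^n$, where $n\ge s+m/2$. Then $L^sSf_j$ is a Cauchy sequence in $L^p(\gamma)$.

If $s>0$, the operator $L^{-s}$ is bounded on functions of mean zero, so $Sf_j-\int Sf_j\,d\gamma$ converges in $L^p(\gamma)$. Also $Sf_j\to Sf$ as distributions on the regular set. Hence $Sf_j\to Sf$ in $L^p(\gamma)$, and this is immediate when $s=0$. As $L^s$ is closed, the inequality holds for $f$.

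For $0<\omega\le1$ put $L_\omega=-\Delta_k+\omega\langle x,\nabla\rangle$ and $d\gamma_\omega=e^{-\omega|x|^2/2}dw$. By dilation the inequality holds for $(L_\omega,\gamma_\omega)$ with the same $K$. It remains to prove that, for $g\in\Sch(\R^N)$ and $a\ge0$,
\begin{equation}\label{eq:limit}
\lim_{\omega\to0}\|L_\omega^ag-(-\Delta_k)^ag\|_{L^p(\gamma_\omega)}=0.
\end{equation}
Write $a=n+\theta$ with $n$ an integer and $0\le\theta<1$. Then $g_\omega=L_\omega^ng$ tends to $g_0=(-\Delta_k)^ng$ in $\Sch(\R^N)$, which settles the case $\theta=0$. By~\eqref{eq:mehler},
\[
e^{-tL_\omega}g_0(x)=H_{(1-e^{-2\omega t})/(2\omega)}g_0(e^{-\omega t}x),
\]
and this tends to $H_tg_0$ in $\Sch(\R^N)$. Since $e^{-tL_\omega}$ is a contraction and $\gamma_\omega\le w$, we get $\|e^{-tL_\omega}g_\omega-H_tg_0\|_{L^p(\gamma_\omega)}\to0$. Moreover,
\[
\|g_\omega-e^{-tL_\omega}g_\omega\|_{L^p(\gamma_\omega)}+\|g_0-H_tg_0\|_{L^p(dw)}=O(\min(1,t))
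\]
uniformly in $\omega$. Now~\eqref{eq:bal} and dominated convergence give~\eqref{eq:limit}.
\end{proof}

\section{Derivatives and the Ornstein--Uhlenbeck semigroup}

\subsection{Triangularity}

\begin{proposition}\label{propo:L2}
For every polynomial $f$, $s\ge0$ and $m\ge1$,
\[
\|L^s\nabla^mf\|_2\le\|L^sD^mf\|_2\le\|L^{s+m/2}f\|_2.
\]
\end{proposition}

\begin{proof}
The first inequality holds because the entries of $\nabla^mf$ are among those of $D^mf$. For the second it suffices to take $m=1$ and iterate. The case $s=0$ is~\eqref{eq:carre}.

Let $\Pi_n$ be the projection onto the eigenspaces of $L$ with eigenvalues at least $n$. The polynomial $f-\Pi_nf$ has degree less than $n$, and so does its image under $D$. Thus $\Pi_nDf=\Pi_nD\Pi_nf$, and
\[
\|\Pi_nDf\|_2\le\|D\Pi_nf\|_2=\|\Pi_nL^{1/2}f\|_2.
\]
For $s>0$ every polynomial $F$ satisfies
\[
\|L^sF\|_2^2=\sum_{n\ge1}\big(n^{2s}-(n-1)^{2s}\big)\|\Pi_nF\|_2^2.
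\]
The coefficients are nonnegative, so it remains to compare $F=Df$ with $F=L^{1/2}f$ term by term.
\end{proof}

By Lemma~\ref{lem:transfer}, this proves Theorems~\ref{teo:main} and~\ref{teo:D} for $p=2$.

\subsection{A Gaussian vector in the heat kernel}
Formula~\eqref{eq:heat} was used to bound derivatives of $h_t$ in~\cite{ADH,DH}. The following way of using it loses no dimensional constant.

\begin{proposition}\label{propo:gauss}
For $1<r\le2$, $m\ge1$, $t>0$ and every polynomial $f$,
\begin{equation}\label{eq:point}
|\nabla^mP_tf|\le\sqrt{m!}\,\big(2(r-1)t\big)^{-m/2}\,(P_t|f|^r)^{1/r}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $x$ and $\tau>0$. Since $H_\tau1=1$, formula~\eqref{eq:heat} shows that
\[
c_k^{-1}(2\tau)^{-\mathbf N/2}\exp\Big(-\frac{|x|^2+|y|^2-2\langle x,\eta\rangle}{4\tau}\Big)\,d\mu_y(\eta)\,dw(y)
\]
is a probability measure on pairs $(y,\eta)$. Denote its expectation by $\E$ and put $Z=(\eta-x)/\sqrt{2\tau}$. For $v\in\R^N$,
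\begin{equation}\label{eq:shift}
H_\tau f(x+\sqrt{2\tau}\,v)=\E\big[f(y)\,e^{\langle v,Z\rangle-|v|^2/2}\big].
\end{equation}
Taking $f=1$ gives $\E e^{\langle v,Z\rangle}=e^{|v|^2/2}$ for all $v$. Hence $Z$ is a standard Gaussian vector in $\R^N$.

Differentiate~\eqref{eq:shift} $m$ times at $v=0$ and pair the result with a tensor $a$ of norm one. We obtain
\[
(2\tau)^{m/2}\langle\nabla^mH_\tau f(x),a\rangle=\E\langle f(y),Q_a(Z)\rangle,
\]
where the entries of $Q_a$ lie in the $m$-th Hermite chaos and $\E|Q_a(Z)|^2\le m!$. Nelson's hypercontractive inequality~\cite{Ne}, with Minkowski's inequality, gives
\[
(\E|Q_a(Z)|^{r'})^{1/r'}\le(r'-1)^{m/2}\sqrt{m!}=(r-1)^{-m/2}\sqrt{m!}.
\]
By H\"older's inequality,~\eqref{eq:point} holds with $(H_\tau,\tau)$ in place of $(P_t,t)$. Finally apply~\eqref{eq:mehler} with $2\tau=1-e^{-2t}$, and note that $e^{-2t}/(2\tau)\le1/(2t)$.
\end{proof}

\subsection{Curvature}
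We define
\[
\Gamma_2(f)=\langle Df,DLf\rangle-\tfrac12L|Df|^2.
\]
The next proposition is proved in Appendix~\ref{app}.

\begin{proposition}\label{propo:curv}
For every polynomial $f$ we have $\Gamma_2(f)\ge0$ on $\R^N$.
\end{proposition}

\begin{corollary}\label{coro:grad}
For every polynomial $f$ and $t>0$,
\[
|DP_tf|^2\le P_t|Df|^2,\qquad 2t\,|DP_tf|^2\le P_t|f|^2.
\]
\end{corollary}

\begin{proof}
This is the usual Bakry--\'Emery argument. The function $\phi(\tau)=P_\tau|DP_{t-\tau}f|^2$ has derivative $2P_\tau\Gamma_2(P_{t-\tau}f)\ge0$, so $\phi(0)\le\phi(t)$. By~\eqref{eq:carre},
\[
P_t|f|^2-|P_tf|^2=2\int_0^t\phi(\tau)\,d\tau\ge2t\phi(0).\qedhere
\]
\end{proof}

Thus~\eqref{eq:point} also holds with $D$ in place of $\nabla$ when $m=1$ and $r=2$.

\section{Proofs of Theorems~\ref{teo:main},~\ref{teo:D} and~\ref{teo:weak}}

\subsection{The case of positive $s$}

\begin{proposition}\label{propo:pos}
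Let $s>0$, $1<r\le2$ and $r<p<\infty$. Let $S=\nabla^m$, or else let $S=D$, $m=1$, $r=2$. Put $B=m^{3/4}(r-1)^{-m/2}$. Then every polynomial $f$ satisfies
\[
\|L^sSf\|_p\le C(p,r,s)\,B\,\|L^{s+m/2}f\|_p.
\]
\end{proposition}

\begin{proof}
Put $b=s+m/2+1$, $c=(m+1)^b/\Gamma(b)$, and
\[
g=L^{s+m/2}f,\qquad G_u=uLP_ug,\qquad S_u=c\,u^{m/2}SP_{mu}.
\]
Checking on eigenfunctions of $L$, and noting that $S$ annihilates constants, we find
\begin{equation}\label{eq:repr}
Sf=\int_0^\infty u^sS_uG_u\frac{du}u.
\end{equation}
By Stirling's formula, $c\le C_sm^{1/2}(2e)^{m/2}$. Hence~\eqref{eq:point} gives
\begin{equation}\label{eq:Su1}
|S_uF|\le C_sB\,(P_{mu}|F|^r)^{1/r}.
\end{equation}
On the other hand, Proposition~\ref{propo:L2} gives, for every integer $n\ge1$,
\begin{equation}\label{eq:Su2}
\|(uL)^nS_uF\|_2\le c\,\sup_{\lambda>0}\lambda^{n+m/2}e^{-m\lambda}\,\|F\|_2\le C_{s,n}m^{1/2}\|F\|_2.
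\end{equation}

Choose $p_0\in(r,\infty)$ and $\theta\in(0,1]$ with $1/p=\theta/2+(1-\theta)/p_0$. Then fix an integer $n$ with $n\theta>s$. For $v>0$ consider the operator
\[
\mathcal T_v:(F_t)_t\longmapsto\big((I-P_t)^nS_{vt}F_t\big)_t,
\]
initially on step functions of $t$ with polynomial values. By~\eqref{eq:Su1} and Lemma~\ref{lem:stein}(C), its norms on $X_p$ and $X_{p_0}$ are at most $CB$. Since
\[
\|(I-P_t)^nF\|_2\le v^{-n}\|(vtL)^nF\|_2,
\]
its norm on $X_2$ is at most $CBv^{-n}$ by~\eqref{eq:Su2}. Interpolation yields
\begin{equation}\label{eq:Tv}
\|\mathcal T_v\|_{X_p\to X_p}\le CB\min(1,v^{-n\theta}).
\end{equation}

Let $h$ be a polynomial with $\|h\|_{p'}\le1$, and put $V_t=tLP_th$. There is a constant $c'=c'(n,s)$ such that
\[
L^sh=c'\int_0^\infty t^{-s}(I-P_t)^nV_t\frac{dt}t.
\]
Pair this with~\eqref{eq:repr} and substitute $u=vt$. The integrals converge absolutely because only finitely many eigenspaces occur. We get
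\[
\int\langle L^sSf,h\rangle\,d\gamma
=c'\int_0^\infty v^s\int_0^\infty\!\!\int\big\langle(I-P_t)^nS_{vt}G_{vt},V_t\big\rangle\,d\gamma\,\frac{dt}t\frac{dv}v.
\]
By~\eqref{eq:Tv} and Lemma~\ref{lem:stein}(B), the absolute value of this expression is at most
\[
CB\,\|G\|_{X_p}\|V\|_{X_{p'}}\int_0^\infty v^s\min(1,v^{-n\theta})\frac{dv}v\le CB\|g\|_p.\qedhere
\]
\end{proof}

The last integral diverges for $s=0$. The next two subsections supply the first-order estimate which covers that case.

\subsection{First order, $p\ge2$}

\begin{proposition}\label{propo:first}
For $2\le p<\infty$ and every polynomial $f$ we have $\|Df\|_p\le C_p\|L^{1/2}f\|_p$.
\end{proposition}

\begin{proof}
By interpolation we may assume that $p=2q$, where $q\ge2$ is an integer. Set $Q(h)=|D^2h|^2+\Gamma_2(h)$. By Proposition~\ref{propo:curv}, $h\mapsto Q(h)(x)^{1/2}$ is a seminorm for each $x$.

\textbf{Step 1.} We show that
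\begin{equation}\label{eq:step1}
\|Df\|_p^2\le C_p\Big\|\int_0^\infty Q(P_tf)\,dt\Big\|_q.
\end{equation}
Let $F=DP_tf$ and $\Phi_t=|F|^2$. Then $-\partial_t\Phi_t=L\Phi_t+2\Gamma_2(P_tf)$, and $\Phi_t\to0$ as $t\to\infty$. Therefore
\begin{equation}\label{eq:energy}
\|Df\|_p^p=q\int_0^\infty\!\!\int\Big(\langle D\Phi_t^{q-1},D\Phi_t\rangle+2\Phi_t^{q-1}\Gamma_2(P_tf)\Big)d\gamma\,dt.
\end{equation}
We have $\langle\nabla\Phi_t^{q-1},\nabla\Phi_t\rangle\le4q\Phi_t^{q-1}|\nabla F|^2$. For the reflection terms we apply
\[
(a^{2q-2}-b^{2q-2})(a^2-b^2)\le4q(a^{2q-2}+b^{2q-2})(a-b)^2
\]
with $a=|F(x)|$ and $b=|F(\sigma_\alpha x)|$. Both $\gamma$ and $|\rho_\alpha F|$ are invariant under $\sigma_\alpha$, so
\[
\int\langle D\Phi_t^{q-1},D\Phi_t\rangle\,d\gamma\le8q\int\Phi_t^{q-1}|DF|^2d\gamma.
\]
By Corollary~\ref{coro:grad} and Lemma~\ref{lem:stein}(A), $\|\sup_t\Phi_t\|_q\le C_p\|Df\|_p^2$. H\"older's inequality in~\eqref{eq:energy} now gives~\eqref{eq:step1}.

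\textbf{Step 2.} Put $g=L^{1/2}f$ and $h_u=uLP_uf$. Up to a constant function, $P_tf=\int_t^\infty h_u\,du/u$. By the seminorm property and Hardy's inequality,
\begin{equation}\label{eq:hardy}
\int_0^\infty Q(P_tf)\,dt\le\int_0^\infty\Big(\int_t^\infty Q(h_u)^{1/2}\frac{du}u\Big)^2dt\le4\int_0^\infty uQ(h_u)\frac{du}u.
\end{equation}
From~\eqref{eq:carre} we get $Q(h)=2|D^2h|^2+\langle Dh,DLh-LDh\rangle$. Hence
\[
uQ(h_u)\le|Dh_u|^2+|uDLh_u|^2+|uLDh_u|^2+2|u^{1/2}D^2h_u|^2.
\]
It suffices to show that each of these four families has $X_p$ norm at most $C_p\|g\|_p$.

The first two are $u^{1/2}DP_{u/2}(uL)^aP_{u/2}g$ with $a=1/2$ and $a=3/2$. For them the claim follows from Corollary~\ref{coro:grad} and Lemma~\ref{lem:stein}(B), (C).

For the third, regard $(uh_u)_u$ as a polynomial with values in $L^2(du/u)$. Proposition~\ref{propo:pos} with $S=D$ and $s=1$ gives
\[
\|(uLDh_u)_u\|_{X_p}\le C_p\|((uL)^2P_ug)_u\|_{X_p}\le C_p\|g\|_p.
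\]

For the fourth, write
\[
u^{1/2}D^2h_u=\int_0^\infty e^{-v}v^{-1/2}\,(uv)^{1/2}DP_{uv}\big(Dh_u+uLDh_u\big)\,dv.
\]
Corollary~\ref{coro:grad} and Lemma~\ref{lem:stein}(C) reduce this family to the first and the third. Together with~\eqref{eq:step1} and~\eqref{eq:hardy}, this completes the proof.
\end{proof}

\subsection{The endpoint and first order, $p<2$}
In this subsection $(A,\nu)$ is either of our two pairs, $m\in\{1,2\}$, and $\Lambda=A^{m/2}$. By subordination, $e^{-t\Lambda}$ is a symmetric Markov semigroup which preserves integrals. The following lemma is a resolvent version of the decompositions in~\cite{OSS,Mu}.

\begin{lemma}\label{lem:obst}
Let $0\le\phi\in L^1(\nu)\cap L^2(\nu)$ and $\lambda,\varepsilon>0$. There is a function $g$ with $0\le g\le\lambda$ and $\int g\,d\nu\le\int\phi\,d\nu$ such that $u=(\Lambda+\varepsilon)^{-1}(\phi-g)$ satisfies $\lambda\,\nu(\{u\ne0\})\le\int\phi\,d\nu$.
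\end{lemma}

\begin{proof}
The two conditions on $g$ define a bounded closed convex set $\mathcal K\subset L^2(\nu)$. Let $g$ minimize $\langle(\Lambda+\varepsilon)^{-1}(\phi-g),\phi-g\rangle$ on $\mathcal K$. Then
\begin{equation}\label{eq:var}
\int u\,(g'-g)\,d\nu\le0\qquad\text{for all }g'\in\mathcal K.
\end{equation}
Taking $g'=g\chi_{\{u\ge0\}}$ shows that $g=0$ on $\{u<0\}$. Hence $\langle(\Lambda+\varepsilon)u,u^-\rangle\ge0$, where $u^-=\max(-u,0)$. The Markov property gives $\langle\Lambda u,u^-\rangle\le0$, so $u^-=0$.

Next, $\varepsilon\int u\,d\nu=\int(\phi-g)\,d\nu$. If this number is zero, then $u=0$. Otherwise $g+\delta(\lambda-g)\chi_E\in\mathcal K$ for every set $E$ of finite measure and all small $\delta>0$. Then~\eqref{eq:var} forces $g=\lambda$ on $\{u>0\}$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:weak}]
Our test functions form a core for $\Lambda$ in $L^2(\nu)$. By Proposition~\ref{propo:L2} and Lemma~\ref{lem:transfer}, every $u$ in the domain of $\Lambda$ belongs to $W^{m,2}_{\rm loc}$ on the regular set and satisfies $\|\nabla^mu\|_{L^2(\nu)}\le\|\Lambda u\|_{L^2(\nu)}$. In particular $\nabla^mu=0$ almost everywhere on $\{u=0\}$, and $U_\varepsilon=\nabla^m(\Lambda+\varepsilon)^{-1}$ is a contraction on $L^2(\nu)$.

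Let $\phi\in L^1(\nu)\cap L^2(\nu)$ be real. Apply Lemma~\ref{lem:obst} to its positive and negative parts, and let $g$ be the difference of the two resulting functions. Then $U_\varepsilon\phi=U_\varepsilon g$ outside a set of measure at most $\|\phi\|_{L^1(\nu)}/\lambda$, and $\|g\|_{L^2(\nu)}^2\le\lambda\|\phi\|_{L^1(\nu)}$. Chebyshev's inequality gives
\begin{equation}\label{eq:weak}
\nu(\{|U_\varepsilon\phi|>\lambda\})\le\frac2\lambda\|\phi\|_{L^1(\nu)}.
\end{equation}
Take $\phi=(\Lambda+\varepsilon)f$, which is integrable by~\eqref{eq:bal}, and let $\varepsilon\to0$.
\end{proof}

Apply the Marcinkiewicz interpolation theorem to $U_\varepsilon$ with $m=1$, using~\eqref{eq:weak}, and let $\varepsilon\to0$. Combined with Proposition~\ref{propo:first}, this gives, for all polynomials $F$,
\begin{equation}\label{eq:first}
\|\nabla F\|_p\le C_p\|L^{1/2}F\|_p,\qquad1<p<\infty.
\end{equation}

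\subsection{Conclusion}

\begin{proof}[Proof of Theorems~\ref{teo:main} and~\ref{teo:D}]
By Lemma~\ref{lem:transfer} it suffices to consider $(L,\gamma)$ and polynomials. The case $p=2$ is Proposition~\ref{propo:L2}.

For $s>0$, inequality~\eqref{eq:main} is Proposition~\ref{propo:pos}. For $s=0$ and $m=1$ it is~\eqref{eq:first}. For $s=0$ and $m\ge2$, apply~\eqref{eq:first} to $F=\nabla^{m-1}f$ and then use Proposition~\ref{propo:pos} with $s=1/2$:
\[
\|\nabla^mf\|_p\le C\|L^{1/2}\nabla^{m-1}f\|_p\le Cm^{3/4}(r-1)^{-m/2}\|L^{m/2}f\|_p.
\]

Finally, let $p>2$. Propositions~\ref{propo:pos} and~\ref{propo:first} give $\|L^sDF\|_p\le C(p,s)\|L^{s+1/2}F\|_p$ for all $s\ge0$. Applying this $m$ times proves Theorem~\ref{teo:D}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:mixed}]
We have $(-\Delta_k)^s\nabla_kF=\mathcal R(-\Delta_k)^{s+1/2}F$. Remove the factors $X_1,\dots,X_m$ from left to right, using this identity for $\nabla_k$ and Theorem~\ref{teo:main} with $m=1$ for $\nabla$.
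\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{proposition}
Let $1<p<2$.
\begin{enumerate}[(A)]
\item For even $m$, any constant in $\|\nabla^mf\|_{L^p(dw)}\le C\|(-\Delta_k)^{m/2}f\|_{L^p(dw)}$ which is valid in all dimensions is at least $(p-1)^{-m/2}$.
\item For $m\ge3$, Theorem~\ref{teo:weak} fails with any constant independent of $N$.
\item The inequality $\|Df\|_p\le C\|L^{1/2}f\|_p$ fails with any constant independent of $N$ and $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (A) and (B) take $k\equiv0$ and $f=e^{-|x|^2/2}$. In terms of the monic Hermite polynomials and the Laguerre polynomials,
\[
|\nabla^mf|\ge|\mathrm{He}_m(|x|)|\,f,\qquad\Delta^nf=(-2)^nn!\,L_n^{N/2-1}(|x|^2/2)\,f.
\]

(A) Let $m=2n$ and $N\to\infty$. The function $N^{-n}\Delta^nf/f$ is a polynomial in $y=|x|^2/N$ whose coefficients tend to those of $(y-1)^n$. Under the normalized measure $f^pdx$, the variable $y$ tends to $1/p$ in all moments. So the ratio of the two norms has lower limit at least $(1/p)^n/(1-1/p)^n=(p-1)^{-m/2}$.

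(B) The Cauchy--Schwarz inequality and the $L^2$ norms of the Laguerre polynomials give $\|\Delta^nf\|_{L^1}\le C_nN^{n/2}(2\pi)^{N/2}$. With~\eqref{eq:bal} for odd $m$, we obtain
\[
\|(-\Delta)^{m/2}f\|_{L^1}\le C_mN^{m/4}(2\pi)^{N/2}.
\]
For large $N$ we have $|\nabla^mf|\ge c_mN^{m/2}e^{-N/2}$ on the shell $\sqrt N/2\le|x|\le\sqrt N$, whose volume is at least $cN^{-1/2}(2\pi e)^{N/2}$. The weak type constant is therefore at least $c_m'N^{(m-2)/4}$.

(C) This reduces to Lamberton's example on the discrete cube (see~\cite{LP}). Let $G=\mathbb Z_2^N$ with constant $k$, and take
\[
f=\prod_{j=1}^N\big(1+x_j/\sqrt{2k}\big).
\]
A product of $n$ distinct coordinates is an eigenfunction of $L$ with eigenvalue $n$. As $k\to\infty$, the vector $x/\sqrt{2k}$ converges in moments to the uniform distribution on $\{-1,1\}^N$. In the limit, $f$ is a multiple of the indicator of one vertex, $L$ is the number operator, and the reflection entries of $D$ are the discrete derivatives. Then $\|Df\|_p\ge\frac12N^{1/p}\|f\|_p$, while $\|Lf\|_p\le N\|f\|_p$. By~\eqref{eq:bal}, $\|L^{1/2}f\|_p\le CN^{1/2}\|f\|_p$. Since $1/p>1/2$, the claim follows.
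\end{proof}

\appendix

\section{Proof of Proposition~\ref{propo:curv}}\label{app}

We first prove an inequality for two regular polygons. For a finite set $U$, let $\bar u_U$ and $\Var_Uu$ denote the mean and the variance of $u$ under the uniform distribution on $U$.

\begin{lemma}\label{lem:poly}
Let $U=a_0+\frac\pi n\mathbb Z$ and $V=b_0+\frac\pi n\mathbb Z$ be disjoint subsets of $\R/\pi\mathbb Z$. Put $\phi=na_0$ and $\psi=nb_0$. For $u:U\cup V\to\R$ define
\[
\mathcal E(U,V)=\sum_{a\in U,\,b\in V}\frac{\sin^2b}{\sin^2(a-b)}\,(u(a)-u(b))^2.
\]
Then
\[
\mathcal E(U,V)\ge n^2\Big(\Var_Uu+\frac{\sin^2\psi}{\sin^2(\phi-\psi)}(\bar u_U-\bar u_V)^2\Big).
\]
\end{lemma}

\begin{proof}
Let $e_a=n^{-1/2}(e^{-2ija})_{j=0}^{n-1}\in\mathbb C^n$. The families $(e_a)_{a\in U}$ and $(e_b)_{b\in V}$ are orthonormal bases, and
\[
|\langle e_a,e_b\rangle|^2=\frac{\sin^2(\phi-\psi)}{n^2\sin^2(a-b)}.
\]
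Consider the matrices
\[
T=\sum_{a\in U}u(a)e_ae_a^*-\sum_{b\in V}u(b)e_be_b^*,\qquad J=\sum_{b\in V}e^{2ib}e_be_b^*.
\]
Computing the Hilbert--Schmidt norm in these two bases gives
\begin{equation}\label{eq:HS}
\|T(I-J)\|_{\rm HS}^2=4n^{-2}\sin^2(\phi-\psi)\,\mathcal E(U,V).
\end{equation}

Put $\eta=e^{2i\psi}$. In the standard basis $\epsilon_0,\dots,\epsilon_{n-1}$ we have $J\epsilon_l=\epsilon_{l+1}$ for $l<n-1$ and $J\epsilon_{n-1}=\eta\epsilon_0$. The matrix $T=(t_{j-l})$ is Toeplitz and Hermitian, with $t_j=p_j-q_j$, where
\[
p_j=\frac1n\sum_{a\in U}u(a)e^{-2ija},\qquad q_j=\frac1n\sum_{b\in V}u(b)e^{-2ijb}.
\]
Thus $t_0=\bar u_U-\bar u_V$ and $t_{j-n}-\eta t_j=(e^{2i\phi}-\eta)p_j$. Also $\Var_Uu=\sum_{j=1}^{n-1}|p_j|^2$ by Parseval's identity. In view of~\eqref{eq:HS}, the lemma states that
\begin{equation}\label{eq:toep}
\|T(I-J)\|_{\rm HS}^2\ge\sum_{j=1}^{n-1}|t_{j-n}-\eta t_j|^2+|1-\eta|^2t_0^2.
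\end{equation}
Let $d_j=t_j-t_{j-1}$. Separating the last column, we see that the left-hand side equals
\[
2\sum_{j=1}^{n-1}(n-j)|d_j|^2+\sum_{j=0}^{n-1}|t_{j+1-n}-\eta t_j|^2.
\]
Expand the squares, using $t_{-j}=\overline{t_j}$. The difference of the two sides of~\eqref{eq:toep} becomes $2\sum_{j=1}^{n-1}(n-j)|d_j|^2+2\operatorname{Re}(\eta W)$, where
\[
W=t_0^2+\sum_{j=1}^{n-1}t_jt_{n-j}-\sum_{j=0}^{n-1}t_jt_{n-1-j}
=\sum_{j=1}^{n-1}d_j(t_{n-j}-t_0)=\sum_{\substack{j,l\ge1\\ j+l\le n}}d_jd_l.
\]
Since $2|d_jd_l|\le|d_j|^2+|d_l|^2$, we have $|W|\le\sum_{j=1}^{n-1}(n-j)|d_j|^2$. This proves~\eqref{eq:toep}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propo:curv}]
We may assume that $f$ is real-valued and $x$ is regular. Since $D$ is homogeneous of degree $-1$,
\[
\Gamma_2(f)=|Df|^2+\Gamma_2^0(f),\qquad\Gamma_2^0(f)=\tfrac12\Delta_k|Df|^2-\langle Df,D\Delta_kf\rangle.
\]
We prove that $\Gamma_2^0(f)\ge0$.

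\textbf{Step 1: a formula for $\Gamma_2^0$.} For $\alpha,\beta\in R_+$ put
\[
\ell_\alpha=\langle\alpha,x\rangle,\quad c_\alpha=\frac{2k(\alpha)}{\ell_\alpha^2},\quad
a_\alpha=f\circ\sigma_\alpha-f,\quad z_{\alpha\beta}=f\circ\sigma_\alpha\sigma_\beta-f.
\]
Let $\Delta^0=\Delta+\sum_\beta c_\beta\ell_\beta\partial_\beta$. By~\eqref{eq:lap},
\[
\Delta_kf=\Delta^0f+\sum_\alpha c_\alpha a_\alpha,\qquad|Df|^2=|\nabla f|^2+\tfrac12\sum_\alpha c_\alpha a_\alpha^2.
\]
Both expressions commute with the action of $G$. Therefore
\begin{align*}
(\Delta_kf)\circ\sigma_\alpha-\Delta_kf&=\Delta^0a_\alpha+\sum_\beta c_\beta(z_{\alpha\beta}-a_\alpha-a_\beta),\\
|Df|^2\circ\sigma_\alpha-|Df|^2&=2\langle\nabla f,\nabla a_\alpha\rangle+|\nabla a_\alpha|^2+\tfrac12\sum_\beta c_\beta\big((z_{\alpha\beta}-a_\alpha)^2-a_\beta^2\big).
\end{align*}
Bochner's formula reads
\[
\tfrac12\Delta^0|\nabla f|^2-\langle\nabla f,\nabla\Delta^0f\rangle=|\nabla^2f|^2+\sum_\alpha c_\alpha(\partial_\alpha f)^2.
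\]
Substituting these identities gives
\begin{align*}
\Gamma_2^0(f)={}&|\nabla^2f|^2+\sum_\alpha\Big(c_\alpha(\partial_\alpha f)^2+c_\alpha|\nabla a_\alpha|^2+a_\alpha\langle\nabla c_\alpha,\nabla a_\alpha-\nabla f\rangle+\tfrac14a_\alpha^2\Delta^0c_\alpha\Big)\\
&+\tfrac14\sum_{\alpha,\beta}c_\alpha c_\beta\big((z_{\alpha\beta}-2a_\alpha)^2-(a_\alpha-a_\beta)^2\big).
\end{align*}
Now $\nabla c_\alpha=-2c_\alpha\alpha/\ell_\alpha$ and $\Delta c_\alpha=12c_\alpha/\ell_\alpha^2$. Completing squares, we obtain
\[
\Gamma_2^0(f)=|\nabla^2f|^2+\sum_\alpha c_\alpha\Big(\Big(\partial_\alpha f+\frac{a_\alpha}{\ell_\alpha}\Big)^2+\Big|\nabla a_\alpha-\frac{a_\alpha}{\ell_\alpha}\alpha\Big|^2\Big)+\tfrac14\sum_{\alpha,\beta}c_\alpha c_\beta\,\Xi_{\alpha\beta},
\]
where
\[
\Xi_{\alpha\beta}=(z_{\alpha\beta}-2a_\alpha)^2-(a_\alpha-a_\beta)^2-2\langle\alpha,\beta\rangle\frac{\ell_\beta}{\ell_\alpha}a_\alpha^2.
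\]
We have $\Xi_{\alpha\alpha}=0$, and $\Xi_{\alpha\beta}$ does not change when $\alpha$ or $\beta$ changes sign. It suffices to show that, for each plane, the pairs $\alpha\ne\beta$ spanning it contribute a nonnegative amount.

\textbf{Step 2: one plane.} The roots in the plane form a dihedral system $(\alpha_j)$, with consecutive angles $\pi/M$ and $\alpha_{j+M}=-\alpha_j$. Their multiplicities satisfy $k_{j+2}=k_{j+M}=k_j$. Write $\ell_{\alpha_j}=\varrho s_j$, where $s_j=\sin\theta_j\ne0$ and $\theta_j=\theta_0+j\pi/M$.

Let $j$ run modulo $M$. For $1\le d<M$ put $l=j+d$ and $\delta=d\pi/M$. The rotation $\sigma_{\alpha_j}\sigma_{\alpha_l}$ depends only on $d$. We may therefore define numbers $u_j$ and $v_d$ by
\[
a_{\alpha_j}=s_j^2u_j,\qquad z_{\alpha_j\alpha_l}=v_d\sin^2\delta.
\]
The identity $\sin^2\delta=s_j^2+s_l^2-2s_js_l\cos\delta$ gives
\begin{align*}
\frac{\Xi_{\alpha_j\alpha_l}}{s_j^2s_l^2}={}&\frac{2\sin^2\delta}{s_l^2}(u_j-v_d)^2-(u_j-u_l)^2
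+\Big[u_l^2-u_j^2+\frac{a_{\alpha_j}^2-a_{\alpha_l}^2}{s_j^2s_l^2}\Big]\\
&+v_d^2\Big[\sin^2\delta\,(s_j^{-2}-s_l^{-2})-\sin2\delta\,(\cot\theta_j-\cot\theta_l)\Big].
\end{align*}
Multiply by $k_jk_l$ and sum. The first bracket disappears because it is antisymmetric in $(j,l)$. The second telescopes for each fixed $d$, because $k_jk_{j+d}$ is invariant under $j\mapsto j+d$. So the contribution of the plane is $\varrho^{-4}\Sigma$, where
\[
\Sigma=\sum_{j,d}k_jk_{j+d}\Big(\frac{2\sin^2\delta}{\sin^2(\theta_j+\delta)}(u_j-v_d)^2-(u_j-u_{j+d})^2\Big).
\]
Define $u$ on the points $\theta_j$ and $-d\pi/M$ of $\R/\pi\mathbb Z$ by $u(\theta_j)=u_j$, $u(-d\pi/M)=v_d$ and $u(0)=0$.

If $k_j$ is constant, take $U=\theta_0+\frac\pi M\mathbb Z$ and $V=\frac\pi M\mathbb Z$. Lemma~\ref{lem:poly} gives
\[
\Sigma=2k_0^2\big(\mathcal E(U,V)-M^2\Var_Uu\big)\ge0.
\]

Otherwise $M=2n$ is even. Split $U$ into $U_0,U_1$ and $V$ into $V_0,V_1$ according to the parity of $j$ and $d$. Then
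\begin{align*}
\tfrac12\Sigma={}&\sum_{i=0,1}k_i^2\big(\mathcal E(U_i,V_0)-n^2\Var_{U_i}u\big)\\
&+k_0k_1\Big(\sum_{i=0,1}\big(\mathcal E(U_i,V_1)-n^2\Var_{U_i}u\big)-n^2(\bar u_{U_0}-\bar u_{U_1})^2\Big).
\end{align*}
The first line is nonnegative by Lemma~\ref{lem:poly}. In the second line we have $\psi=\pi/2$, and $\phi$ equals $n\theta_0$ or $n\theta_0+\pi/2$. By the lemma, the sum over $i$ there is at least
\[
n^2\Big(\frac{(\bar u_{U_0}-\bar u_{V_1})^2}{\cos^2n\theta_0}+\frac{(\bar u_{U_1}-\bar u_{V_1})^2}{\sin^2n\theta_0}\Big)\ge n^2(\bar u_{U_0}-\bar u_{U_1})^2,
\]
where the last step is the Cauchy--Schwarz inequality. Hence $\Sigma\ge0$.
\end{proof}

\end{document}
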